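# Accumulation Law for Polaron Levels in Quantum Dots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fröhlich polaron in a quantum dot is studied at arbitrary coupling, keeping all electron levels and all phonon numbers. We prove that every discrete level $E$ generates an infinite series of levels converging to $E+\hbar\omega_0$, and we find the exact asymptotics of their binding energies. For a parabolic disc we also obtain the weak-coupling anticrossing with a controlled error.

## 1. Introduction

An electron in a polar quantum dot has discrete levels, and the longitudinal optical (LO) phonons have nearly a single frequency $\omega_0$. Without interaction, the phonon replica $E_0+\hbar\omega_0$ of the ground level is therefore infinitely degenerate. How the interaction splits this level matters for infrared spectra, in which large anticrossings have been observed [1].

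Alekperov and Guseinov [2] considered a parabolic disc with a small coupling constant $\alpha$. They summed the second-order shift over all size-quantized levels and treated the resonance by a two-level formula, with the replica counted as one level. Closed second-order formulas for the lowest two electron levels had been found by Mukhopadhyay and Chatterjee [3]. Nonperturbative treatments [4, 5] keep finitely many electron levels. Then only finitely many phonon modes interact with the electron [4], and the replica remains infinitely degenerate.

It has long been known that a localized electron can bind an LO phonon [6, 7]. Infinite sequences of such states, and their existence beyond weak coupling, are discussed in the work of Levinson, Rashba and Zimin [8–10], to which the qualitative picture below is due. The closest rigorous result is that of Brooks and Mitrouskas [11], who expand each fixed low-lying level of a polaron in a bounded domain as $\alpha\to\infty$. A free polaron at rest, in contrast, has no excited level below the phonon threshold at small $\alpha$ [12]. An expansion of a fixed level in $\alpha$ or $1/\alpha$ does not control the whole series at a given $\alpha$, since the binding energies tend to zero. To our knowledge, the law of accumulation has not been established for the full Hamiltonian at any $\alpha>0$.

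Here we derive this law for every $\alpha>0$, for a general confining potential, and with or without a magnetic field. In polaron units, if the ground state is simple and has electron density $\rho$, the levels $E_j$ below $E_0+1$ satisfy, as $j\to\infty$,

$$
E_0+1-E_j\sim
\begin{cases}
\dfrac{\alpha}{\sqrt{4\pi}}\Big(\displaystyle\int\rho^{2/3}dx\Big)^{3/2}j^{-3/2}&\text{in two dimensions},\\[3mm]
8\pi\alpha\Big(\dfrac1{6\pi^2}\displaystyle\int\rho^{3/4}dx\Big)^{4/3}j^{-4/3}&\text{in three dimensions}.
\end{cases}\tag{1}
$$

A law of the same form holds at the replica of every discrete level, degenerate or not. For the disc of [2] we then evaluate the coefficient at weak coupling and correct the anticrossing formula.

## 2. Polaron energy

**The model.** We put $\hbar=\omega_0=2m_0=1$, where $m_0$ is the effective mass, and ignore spin. Let $d=2$ or $3$, let $\mathfrak h=L^2(\mathbb R^d)$, and let $\mathcal F$ be the boson Fock space over $\mathfrak h$, with number operator $N$. On $\mathcal H=L^2(\mathbb R^d;\mathcal F)$ the Hamiltonian is

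$$
H=H_0+\phi(v_x),\qquad H_0=(p-A)^2+V+N,\qquad \phi(f)=a(f)+a^*(f).\tag{2}
$$

Here $p=-i\nabla$, the functions $A$ and $V\ge0$ are real and continuous, and $V(x)\to\infty$ as $|x|\to\infty$. The electron operator $(p-A)^2+V$ thus has compact resolvent. The Fröhlich form factor has the Fourier transform

$$
\hat v_x(q)=\frac{\kappa\,e^{-iq\cdot x}}{(2\pi)^{d/2}|q|^{(d-1)/2}},\qquad \kappa^2=2\pi(d-1)\alpha .\tag{3}
$$

A phonon in the state $f$ creates the potential $u(x)=\langle v_x,f\rangle=(Df)(x)$, where $D=\kappa|p|^{-(d-1)/2}$.

The case $d=3$ includes the disc of finite height. The case $d=2$ includes its zero-height limit used in [2], with the phonon modes that decouple in this limit omitted. We write $\nabla_A=\nabla-iA$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

Let $v_x^\Lambda$ be the part of $v_x$ with $|q|\le\Lambda$. For $f\in\mathfrak h$ and $\eta>0$,

$$
\pm\phi(f)\le\eta N+\|f\|^2/\eta,\qquad \pm\phi(v_x-v_x^\Lambda)\le C\Lambda^{-1/2}(H_0+1).\tag{4}
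$$

The second bound is that of Lieb and Yamazaki [13]. One writes $v_x-v_x^\Lambda=\operatorname{div}_xG_x$ with $\|G_x\|^2=C/\Lambda$, so that the expectation in a state $\Phi$ becomes $-2\operatorname{Re}\langle\nabla_A\Phi,\phi(G_x)\Phi\rangle$. Hence $H$ is self-adjoint with the form domain of $H_0$. We fix $c$ such that $H+c\ge\frac12(H_0+1)$, denote the spectrum of $H$ by $\sigma$, and put $E_0=\inf\sigma$.

If $A=0$, a ground state is simple and its density is positive almost everywhere. Indeed, in the Schrödinger representation of the field, $e^{-tH_0}$ improves positivity. By (4) and truncation of $\phi(v_x^\Lambda)$, the interaction is a limit in form norm of bounded multiplication operators. The Perron–Frobenius theorem for such perturbations then applies [14, Theorems XIII.43 and XIII.45].

Let $H\Psi=E\Psi$ with $\|\Psi\|=1$. For a bounded real Lipschitz function $\tau(x)$ we have the localization identity

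$$
\langle\tau\Psi,(H-E)\tau\Psi\rangle=\|\Psi\nabla\tau\|^2.\tag{5}
$$

Take $\tau=\min(\langle x\rangle,R)$. The right side is at most $1$. Moreover $H-E\ge\frac12(p-A)^2+\frac12V-C$, and $\frac12V-C\ge1$ outside a fixed ball. Letting $R\to\infty$ gives

$$
\langle x\rangle\Psi\in L^2,\qquad\langle x\rangle\nabla_A\Psi\in L^2.\tag{6}
$$

**Position of the replicas.** We first approximate $H$ by operators in which finitely many modes interact. Let $M$ be a positive integer and $\eta=1/M$. Choose $\Lambda$ so that $C\Lambda^{-1/2}\le\eta$ in (4), and then $R$ so that $V(x)\ge\|v_0^\Lambda\|^2/\eta^2$ for $|x|>R$. The set $\{v_x^\Lambda:|x|\le R\}$ is compact in $\mathfrak h$, so there is a finite-rank orthogonal projection $\pi_M$ with $\|(1-\pi_M)v_x^\Lambda\|\le\eta$ on it.

For $H_M=H_0+\phi(\pi_Mv_x^\Lambda)$, the bounds (4) give $\pm(H-H_M)\le2\eta(H_0+1)$. By the resolvent identity, $(H_0+1)^{1/2}[(H_M+c)^{-1}-(H+c)^{-1}]\to0$ in norm. Writing $\chi(t)=(t+c)^{-1}\cdot(t+c)\chi(t)$, we obtain

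$$
\big\|(N+1)^{1/2}[\chi(H_M)-\chi(H)]\big\|\to0\qquad\text{for every }\chi\in C_c(\mathbb R).\tag{7}
$$

For an orthonormal basis $e_k$ of $\mathfrak h$, put $\mathbf a\Phi=\sum_ke_k\otimes a(e_k)\Phi\in\mathfrak h\otimes\mathcal H$. Let $I$ be a compact interval inside an open interval $I'$. We claim that unit vectors $\Phi_n\in\operatorname{Ran}1_I(H)$ which tend weakly to zero satisfy

$$
\liminf_{n\to\infty}\big\|\big(1\otimes1_{I'}(H+1)\big)\mathbf a\Phi_n\big\|\ge1.\tag{8}
$$

To prove this, put $\mathbf a_M=((1-\pi_M)\otimes1)\mathbf a$. Then $N_M=\mathbf a_M^*\mathbf a_M$ counts the phonons that do not interact in $H_M$. Removing one of them lowers $H_M$ by exactly $1$, so

$$
\mathbf a_M\chi(H_M)=(1\otimes\chi(H_M+1))\,\mathbf a_M .
$$

Choose $\chi,\tilde\chi\in C_c(I')$ with values in $[0,1]$, such that $\chi=1$ on $I$ and $\tilde\chi=1$ on the support of $\chi$. The norm

$$
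\eta_M=\big\|\big(1\otimes[1-\tilde\chi(H+1)]\big)\mathbf a_M\chi(H)\big\|
$$

vanishes if $H$ is replaced by $H_M$. Hence $\eta_M\to0$ by (7).

For fixed $M$, the operator $1_{\{0\}}(N_M)(H_0+1)^{-1/2}$ is compact, because it describes a confined electron and finitely many oscillators. Therefore $1_{\{0\}}(N_M)\Phi_n\to0$ and $\liminf_n\|\mathbf a_M\Phi_n\|\ge1$. The left side of (8) is thus at least $1-\eta_M$ for every $M$, which proves the claim.

If $\lambda-1\notin\sigma$, then $1_{I'}(H+1)=0$ for a small interval $I'$ around $\lambda$, and (8) shows that $\lambda$ is not in the essential spectrum. Thus $\sigma_{\rm ess}\subset\sigma+1$. In particular $E_0$ is a discrete level, by which we mean an isolated eigenvalue of finite multiplicity. Induction over intervals of unit length shows that $\sigma$ is countable, so the eigenvalues are dense in $\sigma$.

Now let $H\Psi=E\Psi$ and define $B_\Psi f=(Df)\Psi$. This operator is compact. Indeed, with $s=2d/(d-1)>2$, the function $\|\Psi(x)\|_{\mathcal F}$ lies in $H^1\subset L^s$ by the diamagnetic inequality, and the symbol of $D$ lies in weak $L^s$. Cwikel's theorem [15, Theorem 4.2] states that such a product is compact.

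We need the standard pull-through relations, in which $u=Df$:

$$
(H-E-1)\,a^*(f)\Psi=u\Psi,\qquad (H-E+1)\,a(f)\Psi=-\bar u\Psi .\tag{9}
$$

To justify them without a cutoff, take $\hat f\in C_c^\infty$, so that $u$ is bounded. The unitary $U_t=e^{t(a^*(f)-a(f))}$ preserves the form domain and shifts the field, which gives

$$
(H-E)U_t\Psi=tU_t\big(\phi(f)+u+\bar u+t\|f\|^2\big)\Psi .
$$

Divide by $t$, let $t\to0$, and use that $H$ is closed. The parts of the result that are linear and antilinear in $f$ are the two relations (9). They extend to all $f\in\mathfrak h$ by continuity.

For an orthonormal sequence $f_n$, the vectors $a^*(f_n)\Psi$ tend weakly to zero and have norm at least $1$, while $B_\Psi f_n\to0$. Hence $E+1\in\sigma_{\rm ess}$, and we conclude that

$$
\sigma_{\rm ess}=\sigma+1 .\tag{10}
$$

Relations of this type are known for massive boson fields [16]. For what follows we need the stronger statement (8).

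**Reduction to one phonon.** Fix a discrete level $E$ with an orthonormal basis of eigenvectors $\Psi_1,\dots,\Psi_m$, and put $K=H-E$. Choose $\delta>0$ so that $E$ is the only point of $\sigma$ in $(E-2\delta,E+2\delta)$. Let $P=1_I(H)$, where $I=[E+1-\delta,E+1+\delta]$. If $E=E_0$, we take $I=[E_0,E_0+1+\delta]$ instead.

By (10), $E+1$ is the only point of $\sigma_{\rm ess}$ in $I$. The operator

$$
S=(1-K)P
$$

is therefore compact on $\operatorname{Ran}P$, and its eigenvalues are the binding energies we seek. Also by (10), $E-1\notin\sigma$. Hence the operators

$$
R_+=(K+1)^{-1},\qquad R_-=(1-P)(K-1)^{-1}
$$

are bounded, where $R_-$ is understood to vanish on $\operatorname{Ran}P$.

For $f=(f_1,\dots,f_m)\in\mathfrak h^m$ and $u_i=Df_i$, put

$$
Jf=\sum_ia^*(f_i)\Psi_i,\qquad Bf=\sum_iu_i\Psi_i,\qquad W=PJ .
$$

By (9), $(K-1)J=B$, so $(1-P)J=R_-B$ is compact. The commutation relations give

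$$
\|Jf\|^2=\|f\|^2+\sum_{i,k}\langle a(f_k)\Psi_i,a(f_i)\Psi_k\rangle .
$$

The antilinear maps $f\mapsto a(f)\Psi_i$ are Hilbert–Schmidt, since $\|N^{1/2}\Psi_i\|<\infty$. It follows that $W^*W-1$ is compact, so $W$ has closed range and finite-dimensional kernel.

The kernel of $W^*$ in $\operatorname{Ran}P$ is also finite-dimensional. If $I'$ is slightly larger than $I$, then $1_{I'}(H+1)$ projects onto the span of the $\Psi_i$, and the norm in (8) equals $\|W^*\Phi_n\|$. An infinite orthonormal sequence in the kernel would contradict (8). Thus the vectors $Wf$ exhaust the exact states near $E+1$, up to finitely many dimensions.

Now consider $T=W^*SW=-J^*B+B^*R_-B$. We have

$$
\langle a^*(f_i)\Psi_i,u_k\Psi_k\rangle=\langle\bar u_k\Psi_i,a(f_i)\Psi_k\rangle,
$$

first for bounded $u_k$ and then by continuity. The second relation (9) therefore yields the exact formula

$$
\langle f,Tf\rangle=\sum_{i,k}\Big[\langle\bar u_k\Psi_i,R_+\bar u_i\Psi_k\rangle+\langle u_i\Psi_i,R_-u_k\Psi_k\rangle\Big].\tag{11}
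$$

It has the shape of a second-order expression, but its states and resolvents are those of the interacting system.

To pass from $T$ back to $S$, let $W=U|W|$ be the polar decomposition. Then $U=WG$, where $G$ is the inverse of $|W|$ on the orthogonal complement of its kernel and is zero on the kernel. Consequently

$$
U^*SU=GTG,\qquad G-1\ \text{is compact},\qquad P-UU^*\ \text{has finite rank}.\tag{12}
$$

**Counting the levels.** Put

$$
l=\frac{d+1}2,\qquad\gamma=\frac ld,\qquad\theta=\frac1{2\gamma}=\frac d{d+1}.
$$

We write $X\in\Sigma_s$ if the singular values of $X$ satisfy $s_j(X)=O(j^{-s})$, and $X\in\Sigma^0_s$ if they are $o(j^{-s})$. For self-adjoint compact $X$, let $n(\varepsilon,X)$ be the number of eigenvalues greater than $\varepsilon$. We use three published facts.

(a) The classes $\Sigma_s$ and $\Sigma_s^0$ are operator ideals, and $\Sigma_s^0$ is closed in the quasi-norm $\sup_jj^ss_j$. One has $\Sigma_s\Sigma_{s'}\subset\Sigma_{s+s'}$, and the product is in $\Sigma^0_{s+s'}$ if either factor is in the smaller class. A compact operator times an element of $\Sigma_s$ is in $\Sigma_s^0$. For self-adjoint $X\in\Sigma_{2\gamma}$, the upper and lower limits of $\varepsilon^\theta n(\varepsilon,\pm X)$ as $\varepsilon\to0$ are continuous in the quasi-norm. They are unchanged by self-adjoint perturbations in $\Sigma^0_{2\gamma}$ [17, §11.6].

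(b) Let $1<r<2$, and let $F_n$ and $b_n$ be the $L^2$ norms of functions $F$ and $b$ on the unit cube centred at $n\in\mathbb Z^d$. Then [15, Theorem 4.6], [18]

$$
s_j(F(x)b(p))\le C\,\|(F_n)\|_{\ell^r}\,\|(b_n)\|_{\ell^{r,\infty}}\,j^{-1/r}.
$$

(c) Let $X\ge0$ be a classical matrix pseudodifferential operator of order $-(d+1)$, with compactly supported kernel and principal symbol $X_0(x,q)$. Then the Birman–Solomyak formula holds [19], [20, Theorem 6.1]:

$$
\lim_{\varepsilon\to0}\varepsilon^\theta n(\varepsilon,X)=(2\pi)^{-d}\iint n(1,X_0(x,q))\,dx\,dq .
$$

Fact (b) extends to a function $\Phi$ with values in a Hilbert space, since $\Phi(x)b(p)$ and $\|\Phi(x)\|b(p)$ have the same singular values. By Hölder's inequality, the $\ell^r$ norm in (b) is at most $C\|\langle x\rangle\Phi\|$ when $1/r<1/2+1/d$. Both $r=d/l$ and $r=d/(l+\frac14)$ are admissible. So, if $\langle x\rangle\Phi\in L^2$,

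$$
\begin{aligned}
b_n=O(\langle n\rangle^{-l})&\ \Longrightarrow\ s_j(\Phi\,b(p))\le C_b\|\langle x\rangle\Phi\|\,j^{-\gamma},\\
b_n=O(\langle n\rangle^{-l-1})&\ \Longrightarrow\ \Phi\,b(p)\in\Sigma_\gamma^0 .
\end{aligned}\tag{13}
$$

By (6), this applies to $\Phi=\Psi_i$ and to $\Phi=\nabla_A\Psi_i$.

Let $\zeta(q)$ be smooth, real and radial, equal to $0$ near the origin and to $1$ for $|q|\ge1$. For $f\in\mathfrak h$ put $w=\zeta(p)|p|^{-2}Df$, and define

$$
X_if=w\Psi_i,\qquad Z_if=\Psi_i\nabla w,\qquad Y_if=2\nabla w\cdot\nabla_A\Psi_i+\big((1-\zeta(p))Df\big)\Psi_i .
$$

The symbol of $f\mapsto\nabla w$ has order $-l$, and that of $f\mapsto w$ has order $-l-1$. The symbol of $(1-\zeta)D$ is square integrable and compactly supported. By (13), $Y_i$ and $Z_i$ are in $\Sigma_\gamma$. The operator $X_i$, the map $f\mapsto w\nabla_A\Psi_i$, and the second term of $Y_i$ are in $\Sigma^0_\gamma$.

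We also have

$$
(H+c)^{-1/2}Y_i\in\Sigma_\gamma^0 .\tag{14}
$$

To see this, note that the first term of $Y_i$ is a sum of operators $\Phi\,b(p)$, where $b$ has order $-l$ and vanishes near $0$. By (13) and the closedness of $\Sigma_\gamma^0$, it suffices to treat smooth compactly supported $\Phi$. With $b_\mu(q)=q_\mu b(q)/|q|^2$,

$$
\Phi\,b(p)=\sum_{\mu=1}^d\Big[(p_\mu-A_\mu)\,\Phi\,b_\mu(p)+(A_\mu\Phi+i\partial_\mu\Phi)\,b_\mu(p)\Big].
$$

Each $b_\mu$ has order $-l-1$, and $(H+c)^{-1/2}(p_\mu-A_\mu)$ is bounded. This proves (14).

Next we remove the resolvents from (11). Take $\hat f\in C_c^\infty$, so that $w$ is a Schwartz function. Only the kinetic energy fails to commute with $w$, and $K\Psi_k=0$. For $\Phi$ in the form domain this gives

$$
\begin{aligned}
\langle\Phi,Kw\Psi_k\rangle&=\langle\nabla_A\Phi,\Psi_k\nabla w\rangle-\langle\Phi,\nabla w\cdot\nabla_A\Psi_k\rangle\\
&=\langle\Phi,(-\nabla^2w)\Psi_k-2\nabla w\cdot\nabla_A\Psi_k\rangle .
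\end{aligned}\tag{15}
$$

Since $-\nabla^2w=\zeta(p)Df$, the second line says that $B_{\Psi_k}=KX_k+Y_k$. This identity extends to all $f$ because $K$ is closed. For $R=R_\pm$ it follows that

$$
B_{\Psi_i}^*RB_{\Psi_k}=X_i^*KRKX_k+X_i^*KRY_k+Y_i^*RKX_k+Y_i^*RY_k .
$$

By the spectral theorem, $KR$, $KRK-K$ and $(H+c)R$ extend to bounded operators. The two middle terms are therefore in $\Sigma^0_{2\gamma}$, and so is the last term by (14). The first term equals $X_i^*KX_k$ modulo $\Sigma_{2\gamma}^0$.

Now let $w'$ correspond to a second function $f'$, and put $\Phi=w'\Psi_i$ in the first line of (15):

$$
\langle X_if',KX_kf\rangle=\langle Z_if',Z_kf\rangle+\langle w'\nabla_A\Psi_i,\Psi_k\nabla w\rangle-\langle w'\Psi_i,\nabla w\cdot\nabla_A\Psi_k\rangle .
$$

Each of the last two terms pairs an operator in $\Sigma_\gamma^0$ with one in $\Sigma_\gamma$. Hence

$$
B_{\Psi_i}^*R_\pm B_{\Psi_k}-Z_i^*Z_k\in\Sigma^0_{2\gamma}.\tag{16}
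$$

Introduce the nonnegative $m\times m$ matrix of electron densities

$$
\rho_{ik}(x)=\langle\Psi_i(x),\Psi_k(x)\rangle_{\mathcal F}.
$$

By (16), the leading part of the second term in (11) is $\int\rho_{ik}\nabla\bar w_i\cdot\nabla w_k\,dx$. Complex conjugation commutes with $f\mapsto u$ and $f\mapsto w$, so the first term in (11) is the form of the transpose of $B_{\Psi_i}^*R_+B_{\Psi_k}$. Transposition preserves singular values. The leading part of this term is thus $\langle Z_i\bar f_k,Z_k\bar f_i\rangle$, which is the same integral. With $Zf=\sum_iZ_if_i$ we have proved

$$
T-2Z^*Z\in\Sigma^0_{2\gamma}.\tag{17}
$$

It remains to count the eigenvalues of $2Z^*Z$, which we do by the approximation method of Birman and Solomyak. Suppose first that the $\Psi_i$ in the definition of $Z$ are replaced by smooth compactly supported functions with values in a finite-dimensional subspace of $\mathcal F$. Then (c) applies to $2ZZ^*$, which has the same nonzero eigenvalues as $2Z^*Z$. The nonzero eigenvalues of its principal symbol are those of $2\kappa^2|q|^{-d-1}\rho(x)$. Integration over $q$ gives

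$$
\lim_{\varepsilon\to0}\varepsilon^\theta n(\varepsilon,2Z^*Z)=C_E:=\frac{\Omega_d}{(2\pi)^d}\,(2\kappa^2)^\theta\int\operatorname{tr}\big[\rho(x)^\theta\big]dx,\tag{18}
$$

where $\Omega_2=\pi$ and $\Omega_3=4\pi/3$.

Such functions approximate the true $\Psi_i$ in the norm $\|\langle x\rangle\,\cdot\,\|$. By (13), the corresponding operators $Z^*Z$ converge in $\Sigma_{2\gamma}$. The integral in (18) converges too. It is the $r$th power, with $r=2\theta=d/l$, of the $L^r$ norm of the map $(\Psi_1(x),\dots,\Psi_m(x)):\mathbb C^m\to\mathcal F$ measured in the Schatten $r$-norm, and Hölder's inequality bounds this norm by $C\sum_i\|\langle x\rangle\Psi_i\|$. By (a), formula (18) holds for the true eigenvectors, with $0<C_E<\infty$.

By (12) and (17), $U^*SU-2Z^*Z\in\Sigma^0_{2\gamma}$, and the counting functions of $S$ and $U^*SU$ differ by a bounded amount. Applying (a) once more, we obtain the main result.

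**Theorem.** *Let $d=2$ or $3$ and $\alpha>0$, and let $E$ be any discrete level of the Hamiltonian (2). For small fixed $\delta>0$, counting levels with multiplicity, as $\varepsilon\to0$,*

$$
\begin{aligned}
\#\{\text{levels in }[E+1-\delta,\;E+1-\varepsilon)\}&=(C_E+o(1))\,\varepsilon^{-d/(d+1)},\\
\#\{\text{levels in }(E+1+\varepsilon,\;E+1+\delta]\}&=o\big(\varepsilon^{-d/(d+1)}\big),
\end{aligned}\tag{19}
$$

*where $C_E\in(0,\infty)$ is given by (18).*

The $j$th binding energy is therefore asymptotic to $(C_E/j)^{(d+1)/d}$. For a simple ground state this is (1).

For $E=E_0$ and $A=0$ the second line of (19) can be sharpened. In this case $m=1$, $R_-\ge0$, $R_+>0$, and $\rho>0$ almost everywhere. Formula (11) then gives $\langle f,Tf\rangle>0$ for $f\ne0$. So $S$ is strictly positive on $\operatorname{Ran}W$, which has finite codimension in $\operatorname{Ran}P$. Hence *only finitely many states have energy in $[E_0+1,E_0+1+\delta]$*, and the infinite degeneracy of the replica is removed at every $\alpha>0$.

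The theorem also shows that *the set of limit points of $\sigma$ is exactly $\sigma+1$*. One inclusion follows from (10). For the other, take $\lambda\in\sigma$ and use induction on the integer part of $\lambda-E_0$. If $\lambda$ is discrete, (19) shows that $\lambda+1$ is a limit point. Otherwise $\lambda-1\in\sigma$, so $\lambda$ is a limit point by induction, and then so is $\lambda+1$ because $\sigma+1\subset\sigma$.

**The parabolic disc.** We now take the model of [2]: $d=2$, $A=0$ and $V=\Gamma^2|x|^2/4$, where $\Gamma=\omega/\omega_0$ and $\omega$ is the confinement frequency. Let $\Psi$ be the ground state and put

$$
L(\alpha,\Gamma)=\lim_{j\to\infty}j^{3/2}(E_0+1-E_j)=\frac{\alpha}{\sqrt{4\pi}}\,\|\Psi\|^2_{L^{4/3}(\mathbb R^2;\mathcal F)} .
$$

At $\alpha=0$ the density is $(\Gamma/2\pi)e^{-\Gamma|x|^2/2}$, for which $\int\rho^{2/3}=\frac32(2\pi/\Gamma)^{1/3}$. The unperturbed ground level is simple and isolated, so the interaction changes $\Psi$ by $O(\sqrt\alpha)$ in the form norm [21, Chapter VII]. That norm dominates $\|\langle x\rangle\,\cdot\,\|$, and hence the $L^{4/3}$ norm. For every fixed $\Gamma>0$, including the resonance $\Gamma=1$, we get

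$$
L(\alpha,\Gamma)=\frac{3\sqrt3}{4}\,\frac{\alpha}{\sqrt\Gamma}\,\big(1+O(\sqrt\alpha)\big),\qquad\alpha\to0.\tag{20}
$$

There is also an explicit bound at every coupling. A joint translation of the electron and the phonons shows that $H+tx_1$ is unitarily equivalent to $H-t^2/\Gamma^2$. Comparing with perturbation theory in $t$ gives $\langle\Psi,x_1\Psi\rangle=0$ and $\langle x_1\Psi,K^{-1}x_1\Psi\rangle=\Gamma^{-2}$, where $K=H-E_0$. Applying (5) to truncations of $x_1$ gives $\langle x_1\Psi,Kx_1\Psi\rangle\le1$. By the Schwarz inequality $\|x_1\Psi\|^2\le1/\Gamma$, and likewise for $x_2$. Hence $r_0^2=\int|x|^2\rho\le2/\Gamma$. Hölder's inequality yields

$$
\int\rho^{2/3}\le\Big(\int(r_0^2+|x|^2)\rho\Big)^{2/3}\Big(\int(r_0^2+|x|^2)^{-2}\Big)^{1/3}=(4\pi r_0^2)^{1/3}.
$$

Therefore

$$
0<L(\alpha,\Gamma)\le\sqrt2\,\frac{\alpha}{\sqrt\Gamma}\qquad\text{for all }\alpha,\Gamma>0.\tag{21}
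$$

The constant $\sqrt2$ exceeds the weak-coupling value in (20) by less than 9%.

**The resonance region.** Finally, let $\alpha\to0$ with $\Delta=\Gamma-1$ satisfying $|\Delta|\le C_0\sqrt\alpha$ for a fixed $C_0$. After lengths are rescaled by $\Gamma^{-1/2}$,

$$
H=h+N+\mathcal W,\qquad h=p^2+|x|^2/4,\qquad\mathcal W=\Delta\,h+\sqrt\beta\,\phi_1,\qquad\beta=\alpha\sqrt\Gamma .
$$

Here $\phi_1$ is the interaction at $\alpha=1$, and in the rest of this section $v_x$ and $D$ also refer to $\alpha=1$. Let $\Pi_n$ project onto the level $n+1$ of $h$. Let $\psi_0$ be the ground state of $h$, and let $\psi_\mu=x_\mu\psi_0$, $\mu=1,2$, be its first excited states.

The eigenvalue $2$ of $h+N$ is isolated. Its eigenspace is spanned by the states $\psi_\mu$ with no phonon and $\psi_0$ with one arbitrary phonon. Denote its projection by $P_0$ and the reduced resolvent by $R_0$. Since $\mathcal W$ has form norm $O(\sqrt\alpha)$, the resolvent expansion gives the perturbed projection

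$$
P_1=P_0-R_0\mathcal WP_0-P_0\mathcal WR_0+O(\alpha),
$$

with the remainder bounded as a map into the form domain. We have $P_0(H-2)P_1P_0=P_0\mathcal WP_1P_0$ and $P_0P_1P_0=P_0+O(\alpha)$. The isometry $P_1P_0(P_0P_1P_0)^{-1/2}$ therefore identifies $H-2$ on $\operatorname{Ran}P_1$ with

$$
P_0\mathcal WP_0-\beta P_0\phi_1R_0\phi_1P_0+O(\alpha^{3/2}),\tag{22}
$$

where the error is in operator norm. The term $\Delta\,h$ does not enter at second order because it commutes with $P_0$.

All the matrix elements follow from the oscillator identity

$$
\sum_nz^n\langle e^{iq\cdot x}\psi_0,\Pi_ne^{iq'\cdot x}\psi_0\rangle=\exp\big(-\tfrac12|q|^2-\tfrac12|q'|^2+z\,q\cdot q'\big).\tag{23}
$$

Put $d\nu=d^2q/(2\pi|q|)$. At first order, $\psi_\mu$ couples only to $\psi_0$ with a phonon in the mode $f_\mu$ defined by $gf_\mu=\langle\psi_0,v_x\psi_\mu\rangle$. The modes $f_1,f_2$ are orthonormal, and

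$$
g^2=\int q_1^2e^{-|q|^2}d\nu=\frac{\sqrt\pi}8 .
$$

Set $q'=q$ in (23), and in its mixed derivative with respect to $q_1$ and $q_1'$, and integrate over $d\nu$. This gives the generating functions for the squared matrix elements of phonon emission from $\psi_0$ and from $\psi_1$:

$$
F_0(z)=\frac{\sqrt\pi}{2\sqrt{1-z}},\qquad F_1(z)=zF_0(z)+g^2\sqrt{1-z}.
$$

For the ground level the energy denominators are $n+1$. Hence $E_0=\Gamma+\beta e_0+O(\alpha^{3/2})$, with $e_0=-\int_0^1F_0\,dz=-\sqrt\pi$. For $\psi_\mu$ the denominators are $n\ge1$. The second-order block on these two states is scalar by symmetry, and its coefficient is

$$
-\int_0^1\frac{F_1(z)-F_1(0)}z\,dz=e_0+c_1,\qquad c_1=\frac{\sqrt\pi}4(1-\ln2)\approx0.136 .\tag{24}
$$

The second-order term preserves the parity of $N$, so it does not connect these states with the one-phonon states. On the latter its coefficient is $e_0-T_0$, where, with $u=Df$,

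$$
\langle f,T_0f\rangle=\sum_{n\ne1}\frac{\|\Pi_nu\psi_0\|^2}{n-1}+\sum_{n\ge0}\frac{\|\Pi_n\bar u\psi_0\|^2}{n+1}.
$$

The first sum comes from intermediate states with no phonon. The two-phonon states give $e_0$ as the direct term and the second sum as the exchange term.

For $f=f_1$ the potential $u=-ig^{-1}\int q_1e^{-|q|^2/2+iq\cdot x}d\nu$ is real. Using (23) and integrating over angles, we find

$$
\sum_nz^n\|\Pi_nu\psi_0\|^2=\frac1{2g^2}\int_0^\infty\!\!\int_0^\infty qq'e^{-q^2-q'^2}I_1(zqq')\,dq\,dq'=g^2\sum_{k\ge0}t_kz^{2k+1},
$$

where $I_1$ is the modified Bessel function and $t_k=[(2k+1)!!]^2/[16^kk!(k+1)!]$. By symmetry, the compression of $T_0$ to the span of $f_1,f_2$ is the scalar

$$
c_2=\frac{\sqrt\pi}{16}\Big[1+\sum_{k\ge1}t_k\Big(\frac1k+\frac1{k+1}\Big)\Big]\approx0.166 .\tag{25}
$$

With energies measured from $E_0+1$, the operator (22) thus contains two copies of the matrix

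$$
\begin{pmatrix}\Delta+\beta c_1&g\sqrt\beta\\ g\sqrt\beta&-\beta c_2\end{pmatrix}.
$$

Its eigenvalues have modulus at least a constant times $\sqrt\alpha$. The block of the remaining phonon modes, and the coupling to that block, have norm $O(\alpha)$. Eliminating those modes therefore changes these eigenvalues by $O(\alpha^2/\sqrt\alpha)$. We obtain two pairs of levels,

$$
E_\pm-E_0=1+\frac{\Delta+\alpha(c_1-c_2)}2\pm\sqrt{\frac{[\Delta+\alpha(c_1+c_2)]^2}4+\frac{\alpha\sqrt{\pi\Gamma}}8}+O(\alpha^{3/2}),\tag{26}
$$

uniformly for $|\Delta|\le C_0\sqrt\alpha$. All other levels within distance $\frac12$ of $E_0+1$, including the tail of the series (1), lie within $O(\alpha)$ of it.

The smallest separation of the two branches is $\pi^{1/4}\sqrt{\alpha/2}+O(\alpha^{3/2})$. In [2] the squared matrix elements for angular momenta $+1$ and $-1$ are added, which puts $\alpha\sqrt{\pi\Gamma}/4$ under the root. These two states couple to orthogonal phonon modes, so that prescription overestimates the splitting by a factor $\sqrt2$.

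## 3. Conclusion

At every coupling, the phonon replica of each discrete polaron level in a quantum dot is the limit of an infinite series of levels. Their binding energies decrease as $j^{-3/2}$ in two dimensions and as $j^{-4/3}$ in three. The confining potential, the magnetic field and all multiphonon processes enter the coefficient (18) only through the exact electron density of the parent level. A model with finitely many electron levels cannot produce this series.

For the parabolic disc, the coefficient is given by (20) at weak coupling and is bounded by (21) at all couplings. Formula (26) gives the anticrossing through order $\alpha$, including the shift $c_2$ of the one-phonon state.

The law (19) is asymptotic, and we have not estimated how quickly it is approached. It concerns the continuum model with dispersionless phonons. In a real crystal one should expect to resolve only those members of the series whose binding energy exceeds the phonon linewidth and the relevant dispersion.
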